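\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\mev}{\,\mathrm{MeV}}
\newcommand{\cp}{\mathcal{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hx}{\hat x}
\newcommand{\hz}{\hat z}
\newcommand{\ab}{\bar a}
\newcommand{\DR}{\overline{\mathrm{DR}}}

\begin{document}

\begin{center}
{\large\bf Non-holomorphic Soft SUSY-Breaking Effects on the\\[1ex]
Higgs Boson Masses at Fixed Physical Spectrum}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive in closed form the leading contributions of the non-holomorphic (NH)
soft terms $T_{33}^{\prime U}$, $T_{33}^{\prime D}$ and $\mu'$ to the Higgs
boson masses of the NH Minimal Supersymmetric Standard Model (NHSSM). We keep the
superpartner spectrum and the pole mass $M_A$ fixed. The NH terms then act
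through one coupling per sfermion flavor, which we bound by vacuum stability.
Shifts of about $60\gev$ have been reported for $M_H$ and $M_{H^\pm}$. We show
that one-loop shifts of this size are common to $H$, $A$ and $H^\pm$, and hence
not observable. A single term reproduces the two largest published values for
$M_{H^\pm}$ to $2\%$. The observable shifts are of order $v^2/M_A$. At the
published benchmark points, the squark contributions do not exceed about
$3\gev$ for any NH couplings compatible with a stable vacuum. For the light
Higgs boson the one-loop effect is of order $v^4$, and the leading effect arises
at two loops. We obtain it for on-shell squarks, including top and bottom
couplings and the dependence on $M_A$. It does not decouple with the squark
masses, and its allowed range lies between about $-60\mev$ and $+110\mev$.
Measured against the expected experimental precision, $M_h$ is therefore the
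Higgs mass most sensitive to the NH terms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Higgs sector of the Minimal Supersymmetric Standard Model (MSSM) contains
two $\cp$-even bosons $h$ and $H$, a $\cp$-odd boson $A$ and a charged pair
$H^\pm$. Once $M_A$ and $\tan\beta$ are given, the other masses are predictions.
Through loop corrections they probe the way in which supersymmetry (SUSY) is
broken. The present uncertainty of $M_h$ is about $110\mev$ and may be reduced to
$20\mev$, while about $1\%$ is anticipated for a heavy Higgs boson (see
Ref.~\cite{RH2} and references therein).

In a model without gauge singlets, the soft SUSY-breaking terms may include
non-holomorphic (NH) trilinear couplings and a bare higgsino
mass~\cite{GG,JJ}. The resulting model, the NHSSM, remains under active
study~\cite{Cici}. Its Higgs masses were examined in Refs.~\cite{SHS,CD,BD}.
Rehman and Heinemeyer~\cite{RH1} pointed out that an NH effect is meaningful only
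if the sfermion masses and mixings are held fixed, since a change in these can
also be produced by the ordinary soft terms. In Ref.~\cite{RH2}, the work closest
to ours, they applied this idea numerically to $T_{33}^{\prime D}$ and $\mu'$.
For $T_{33}^{\prime D}$ they found shifts of up to $90\mev$ in $M_h$ and about
$60\gev$ in $M_H$ and $M_{H^\pm}$. They concluded that the heavy masses are
affected well beyond the future experimental precision.

Several results from the MSSM bear on this question. The heavy Higgs bosons form
an $SU(2)$ doublet whose splittings vanish with the vacuum expectation value
$v$~\cite{GH}, and Ref.~\cite{DP} stressed that loop calculations must respect
this. The splittings are known from the one-loop self-energies~\cite{PBMZ}, and
in compact form for $M_A$ far below the squark masses~\cite{HH,AB}. The two-loop
Yukawa corrections to $M_h$ were computed in Refs.~\cite{EZ,BDSZ,DDS}, with a
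compact formula in Ref.~\cite{EZ} for the stop sector and $M_A$ equal to the stop
mass. For general models they are available numerically in terms of running
parameters~\cite{GNS}, and have been used in this form for the NHSSM~\cite{BD}.
To our knowledge, the observable NH contributions to the Higgs masses have been
neither isolated nor bounded.

In this study we extend the criterion of Refs.~\cite{RH1,RH2} to the pole mass of
the $A$ boson, and solve the resulting problem analytically. We obtain the
leading NH contribution to each Higgs mass as an explicit quadratic polynomial in
two couplings, Eqs.~(\ref{eq:DH}), (\ref{eq:Dpm}) and (\ref{eq:lam}). Together
with the stability bound (\ref{eq:ccb}), these cover all three NH parameters at
once, without a scan. The outcome reverses the conclusion of Ref.~\cite{RH2} for
the heavy bosons, and identifies the leading effect on $M_h$ as a two-loop one.

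The NHSSM couplings are given in Sect.~\ref{sec:model}. The mass corrections and
the stability bound are derived in Sect.~\ref{sec:ho}, and are evaluated at the
benchmark points in Sect.~\ref{sec:num}. We conclude in Sect.~\ref{sec:concl}.

\section{Model set-up}
\label{sec:model}

As in Ref.~\cite{RH2}, we take all parameters real and assume flavor
conservation. For $f=t,b$ we denote the Yukawa couplings by $h_f$ and the
holomorphic and NH trilinear couplings by $T_f=h_fA_f$ and $T_f'$, so that
$T_b'=T_{33}^{\prime D}$. We use the doublets $\Phi_u=H_u$ and
$\Phi_d=-i\sigma_2H_d^*$, both of hypercharge $1/2$, and the product
$X\cdot Y=X_1Y_2-X_2Y_1$. With $\tilde Q=(\tilde t_L,\tilde b_L)$, the cubic and
quartic Higgs--squark interactions are
\begin{align}
V_3&=\tilde t_R^*\,\tilde Q\cdot(T_t\Phi_u-C_t\Phi_d)
 +\tilde b_R^*\,(T_b\Phi_d-C_b\Phi_u)^\dagger\tilde Q+\text{h.c.},
 \qquad C_f=\mu h_f+T_f',\label{eq:V3}\\
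V_4&=h_t^2\big(|\tilde Q\cdot\Phi_u|^2+|\tilde t_R|^2|\Phi_u|^2
 +|\tilde t_R|^2|\tilde Q|^2\big)
 +h_b^2\big(|\Phi_d^\dagger\tilde Q|^2+|\tilde b_R|^2|\Phi_d|^2
 +|\tilde b_R|^2|\tilde Q|^2\big)\nonumber\\
&\quad+h_th_b\big(\tilde t_R^*\tilde b_R\,\Phi_d\cdot\Phi_u+\text{h.c.}\big)+V_D,
\label{eq:V4}
\end{align}
where $V_D$ is the usual $D$-term potential. The parameters $\mu$, $\mu'$ and
$T_f'$ enter the Lagrangian only through $C_f$, the higgsino mass $\mu+\mu'$ and
the Higgs mass terms, which are free parameters. This redundancy is well
known~\cite{JJ,RSS}.

We write $s=\sin\beta$, $c=\cos\beta$, $s_{2\beta}=\sin2\beta$,
$c_{2\beta}=\cos2\beta$ and $w=v/\sqrt2$ with $v=246\gev$. The Higgs basis is
\begin{equation}
\Phi_u=s\Phi+c\,\Xi,\quad\Phi_d=c\Phi-s\,\Xi,\qquad
\Phi=\begin{pmatrix}G^+\\ w+\frac{\phi+iG}{\sqrt2}\end{pmatrix},\quad
\Xi=\begin{pmatrix}H^+\\ \frac{S+iA}{\sqrt2}\end{pmatrix}.
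\end{equation}
The angle $\beta$ refers to the minimum of the loop-corrected potential, so $\Xi$
has no expectation value. Equation~(\ref{eq:V3}) becomes
\begin{equation}
V_3=\tilde t_R^*\,\tilde Q\cdot(x_t\Phi+z_t\Xi)
+\tilde b_R^*\,(x_b\Phi+z_b\Xi)^\dagger\tilde Q+\text{h.c.},
\end{equation}
with
\begin{equation}
x_t=T_ts-C_tc,\quad z_t=T_tc+C_ts,\qquad
x_b=T_bc-C_bs,\quad z_b=-T_bs-C_bc .
\label{eq:xz}
\end{equation}
The squark masses depend on $x_f$ but not on $z_f$. At fixed $x_f$ and $\mu+\mu'$,
the only effect of the NH terms is therefore to move $z_f$ away from its MSSM
value $z_f^0$:
\begin{equation}
z_t-z_t^0=\frac{T_t'-\mu'h_t}{s},\qquad
z_b-z_b^0=-\frac{T_b'-\mu'h_b}{c}.
\label{eq:dz}
\end{equation}
For any quantity $X$ we define $\delta X=X(z)-X(z^0)$, and we drop terms that do
not depend on $z$.

In the basis $(\tilde f_L,\tilde f_R)$, the mass matrices and the couplings to
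the neutral Higgs fields follow from Eqs.~(\ref{eq:V3}) and (\ref{eq:V4}):
\begin{gather}
\mathcal M_f^2=\mathrm{diag}(m_L^2,m_R^2)+wx_f\sigma_1
 +w^2\,\mathrm{diag}(k_L^f,k_R^f),\nonumber\\
\Gamma_\phi=\frac{x_f}{\sqrt2}\sigma_1+v\,\mathrm{diag}(k_L^f,k_R^f),\qquad
\Gamma_S=\frac{z_f}{\sqrt2}\sigma_1+v\,\mathrm{diag}(l_L^f,l_R^f),\qquad
\Gamma_A=\pm\frac{z_f}{\sqrt2}\sigma_2 .
\label{eq:vert}
\end{gather}
Here $k_{L,R}^f=y_f^2+d_{L,R}^fc_{2\beta}$ and
$l_{L,R}^f=l_f-d_{L,R}^fs_{2\beta}$, where
\begin{gather}
y_t=h_ts,\qquad y_b=h_bc,\qquad l_t=h_t^2sc,\qquad l_b=-h_b^2sc,\nonumber\\
d_L^f=\tfrac12\big[g^2I_3^f-g'^2(Q_f-I_3^f)\big],\qquad d_R^f=\tfrac12g'^2Q_f .
\end{gather}
The coupling $H^+\tilde t_i^*(\Gamma_+)_{ij}\tilde b_j+\text{h.c.}$ is given by
\begin{equation}
\Gamma_+=\begin{pmatrix}w\lambda_L&z_b\\-z_t&w\lambda_R\end{pmatrix},\qquad
\lambda_L=sc\,(g^2-h_t^2-h_b^2),\qquad\lambda_R=-h_th_b .
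\label{eq:Gp}
\end{equation}
We will need the combinations
\begin{gather}
K_f=k_L^f+k_R^f,\qquad L_f=l_L^f+l_R^f,\qquad
k=k_L^t-k_L^b=y_t^2-y_b^2+\tfrac12g^2c_{2\beta},\nonumber\\
u_t=\lambda_Rz_b-\lambda_Lz_t,\qquad u_b=\lambda_Lz_b-\lambda_Rz_t .
\end{gather}
Finally, $\kappa=1/(16\pi^2)$ and $N=3$. The stau contribution is additive. It is
obtained by setting $N=1$ and $h_t=x_t=z_t=0$, and replacing $b$ by $\tau$.

\section{Higher order corrections in the NHSSM Higgs sector}
\label{sec:ho}

\subsection{Tree-level structure and one-loop corrections}

The Higgs potential contains the mass terms
$m_{11}^2|\Phi|^2+m_{12}^2(\Phi^\dagger\Xi+\text{h.c.})+m_{22}^2|\Xi|^2$. The
minimum conditions fix the first two. The third is free and determines $M_A$. At
tree level, $M_A^2=m_{22}^2-\frac12M_Z^2c_{2\beta}^2$ and
$m_{H^\pm}^2=M_A^2+M_W^2$, and the mass matrix of $(\phi,S)$ is
\begin{equation}
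\begin{pmatrix}M_Z^2c_{2\beta}^2&-M_Z^2s_{2\beta}c_{2\beta}\\
-M_Z^2s_{2\beta}c_{2\beta}&M_A^2+M_Z^2s_{2\beta}^2\end{pmatrix}.
\end{equation}
Its eigenvalues are $m_h^2$ and $m_H^2$. The heavy eigenvector is
$(\sin\gamma,\cos\gamma)$, with
\begin{equation}
\gamma=\epsilon+\cO(v^4),\qquad\epsilon=-M_Z^2s_{2\beta}c_{2\beta}/M_A^2 .
\end{equation}

At one loop, $z_f$ appears only in squark loops with an external $\Xi$. In
particular, it does not appear in the $\phi$ self-energy and tadpole, in the
gauge boson self-energies, or in the relation between $h_f$ and the quark masses.
We define
\begin{align}
B_0(p^2;m_1^2,m_2^2)&=-\int_0^1\!d\alpha\,
\ln\frac{\alpha m_1^2+(1-\alpha)m_2^2-\alpha(1-\alpha)p^2}{Q^2},\\
\langle X,Y\rangle_{ff'}&=\mathrm{Re}\sum_{i,j}X_{ij}Y_{ij}^*\,
B_0(p^2;m_{\tilde f_i}^2,m_{\tilde f'_j}^2),\label{eq:br}
\end{align}
where $Q$ is the renormalization scale and $X,Y$ are rotated to the squark mass
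basis. The $z$-dependent corrections to the squared-mass matrices are then
\begin{gather}
\Pi_{SS}=-\kappa N\sum_f\langle\Gamma_S,\Gamma_S\rangle_{ff},\quad
\Pi_{AA}=-\kappa N\sum_f\langle\Gamma_A,\Gamma_A\rangle_{ff},\quad
\Pi_\pm=-\kappa N\langle\Gamma_+,\Gamma_+\rangle_{tb},\nonumber\\
\hat\Pi_{\phi S}=-\kappa N\sum_f\Big[\langle\Gamma_\phi,\Gamma_S\rangle_{ff}
-x_fz_fB_0(0;m_{\tilde f_1}^2,m_{\tilde f_2}^2)\Big].
\label{eq:Pi}
\end{gather}
The last term is the $S$ tadpole divided by $-v$. It arises when $m_{12}^2$ is
eliminated.

Keeping the pole mass $M_A$ fixed requires
$\delta m_{22}^2=-\delta\Pi_{AA}(M_A^2)$. First-order perturbation theory in the
tree-level eigenstates now gives
\begin{align}
\delta M_H^2&=\cos^2\!\gamma\,\big[\delta\Pi_{SS}(m_H^2)-\delta\Pi_{AA}(M_A^2)\big]
+\sin2\gamma\;\delta\hat\Pi_{\phi S}(m_H^2),\nonumber\\
\delta M_h^2&=\sin^2\!\gamma\,\big[\delta\Pi_{SS}(m_h^2)-\delta\Pi_{AA}(M_A^2)\big]
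-\sin2\gamma\;\delta\hat\Pi_{\phi S}(m_h^2),\nonumber\\
\delta M_{H^\pm}^2&=\delta\Pi_\pm(m_{H^\pm}^2)-\delta\Pi_{AA}(M_A^2).
\label{eq:poles}
\end{align}
These are the complete one-loop NH contributions of the squarks, for arbitrary
masses.

All three expressions vanish for $v\to0$. For the heavy bosons this holds at
every loop order, because at $v=0$ the states $H$, $A$ and $H^\pm$ belong to one
multiplet of the unbroken $SU(2)\times U(1)$ and share one pole~\cite{GH}. A shift
common to the three can always be undone by $m_{22}^2$, just as a shift of the
sbottom mixing can be undone by $T_b$.

\subsection{The heavy Higgs bosons}
\label{sec:heavy}

From now on we take a common squark mass $M$ and assume $M_A<2M$. Both conditions
hold at all points of Ref.~\cite{RH2}. A hat on $x$, $z$ or $u$ denotes division
by $M$, and
\begin{equation}
a=M_A^2/M^2,\qquad\ab=4-a,\qquad\theta=2\arcsin(\sqrt a/2).
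\end{equation}
We expand in $v$ but not in $a$, which is as large as $2.8$ at the benchmark
points. With $D_f=\mathcal M_f^2-M^2$, Eq.~(\ref{eq:br}) reads
\begin{equation}
\langle X,Y\rangle_{ff'}=\sum_{m,n}\frac{b_{mn}}{m!\,n!}\,
\mathrm{Re\,Tr}\big[D_f^mXD_{f'}^nY^\dagger\big],\qquad
b_{mn}=\partial_{m_1^2}^m\partial_{m_2^2}^nB_0\big|_{m_1=m_2=M}.
\label{eq:exp}
\end{equation}
At $p^2=M_A^2$ one has
\begin{equation}
b_{00}=F_B+\ln\frac{Q^2}{M^2},\quad\partial_{p^2}b_{00}=\frac{F_0}{M^2},\quad
b_{10}=-\frac{F_1}{2M^2},\quad b_{11}=\frac{F_2}{M^4},\quad
b_{20}=\frac{F_3}{M^4}.
\end{equation}
In terms of $P=1-a\alpha(1-\alpha)$, with all integrals over $0\le\alpha\le1$,
\begin{gather}
F_1=\int\frac1P=\frac{2\theta}{\sqrt{a\ab}},\qquad
F_0=\int\frac{\alpha(1-\alpha)}P=\frac{F_1-1}a,\qquad
F_B=-\int\ln P=2-\frac{\ab}2F_1,\nonumber\\
F_2=\int\frac{\alpha(1-\alpha)}{P^2}=\frac{2-(2-a)F_1}{a\ab},\qquad
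F_3=\int\frac{\alpha^2}{P^2}=\frac{F_1-(2-a)F_2}2 .
\end{gather}
All five functions are positive.

Only $m+n\le2$ contributes to Eq.~(\ref{eq:exp}) at order $v^2$. For the neutral
bosons we use $\mathrm{Tr}\,\sigma_1^4=2$ and
$\mathrm{Tr}(\sigma_1\sigma_2)^2=-2$. For the charged boson we use
\begin{equation}
(\Gamma_+\Gamma_+^T)_{12}=wu_t,\qquad(\Gamma_+^T\Gamma_+)_{12}=wu_b,\qquad
\mathrm{Tr}[\sigma_1\Gamma_+\sigma_1\Gamma_+^T]=-2z_tz_b+\cO(w^2).
\end{equation}
At $p^2=M_A^2$ this gives
\begin{align}
\Pi_{AA}&=-\kappa N\sum_f\Big\{z_f^2\,b_{00}
+w^2\hz_f^2\big[(F_3-F_2)\hx_f^2-\tfrac12F_1K_f\big]\Big\},\label{eq:PAA}\\
\Pi_{SS}-\Pi_{AA}&=\kappa Nv^2\sum_f\big[F_1L_f\hx_f\hz_f-F_2\hx_f^2\hz_f^2\big],\\
\Pi_\pm-\Pi_{AA}&=\kappa Nw^2\Big\{F_1(\hx_t\hat u_t+\hx_b\hat u_b)
-F_2(\hx_t\hz_t-\hx_b\hz_b)^2\nonumber\\
&\hspace{2.2cm}+\tfrac12\big[F_1k-F_3(\hx_t^2-\hx_b^2)\big](\hz_b^2-\hz_t^2)\Big\}.
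\end{align}

Two more terms in Eq.~(\ref{eq:poles}) are of the same order. First, the
self-energies of $H$ and $H^\pm$ are evaluated at $p^2=M_A^2+M_Z^2s_{2\beta}^2$
and $p^2=M_A^2+M_W^2$, which brings in $\partial_{p^2}b_{00}$. Second,
$\hat\Pi_{\phi S}(M_A^2)=-\kappa NF_B\sum_fx_fz_f+\cO(v^2)$ is multiplied by
$2\epsilon$. Up to $\cO(v^4)$ we thus obtain $\delta M_H^2=\delta\Delta_H$ and
$\delta M_{H^\pm}^2=\delta\Delta_\pm$, where
\begin{align}
\Delta_H&=\kappa N\sum_f\Big[J_f\hx_f\hz_f
-\big(v^2F_2\hx_f^2+M_Z^2s_{2\beta}^2F_0\big)\hz_f^2\Big],\label{eq:DH}\\
J_f&=v^2F_1L_f+2M_Z^2s_{2\beta}c_{2\beta}F_B/a,\nonumber\\
\Delta_\pm&=\kappa Nw^2\Big\{F_1(\hx_t\hat u_t+\hx_b\hat u_b)
-F_2(\hx_t\hz_t-\hx_b\hz_b)^2\nonumber\\
&\qquad+\tfrac12\big[F_1k-F_3(\hx_t^2-\hx_b^2)\big](\hz_b^2-\hz_t^2)
-\tfrac12g^2F_0(\hz_t^2+\hz_b^2)\Big\}.\label{eq:Dpm}
\end{align}
The term $z_f^2b_{00}$, which is the only one that grows with the SUSY scale, has
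cancelled. The dependence on $Q$ has cancelled with it.

For $a\to0$ one has $(F_0,F_1,F_2,F_3)\to(\frac16,1,\frac16,\frac13)$. At $z=z^0$
and large $\tan\beta$, the Yukawa terms then reduce to the $z$-dependent
threshold corrections to $\lambda_5v^2$ and $(\lambda_5-\lambda_4)w^2$ of the
effective two-doublet model~\cite{HH}. That limit is not adequate here: at
$a=25/9$ the function $F_2$ is $6.5$ times larger.

Since $F_0$ and $F_2$ are positive, completing the square in Eq.~(\ref{eq:DH})
gives
\begin{equation}
\Delta_H\le\kappa N\sum_f\frac{J_f^2}{4v^2F_2}\qquad\text{for all }x_f,\ z_f .
\label{eq:onesided}
\end{equation}
The right-hand side is proportional to $s_{2\beta}^2$. At large $\tan\beta$ the NH
terms can therefore do little more to raise $M_H-M_A$ than cancel the negative
MSSM contribution $\Delta_H(z^0)$.

\subsection{The light Higgs boson}
\label{sec:light}

\subsubsection{One-loop contribution}

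For $p^2=\cO(v^2)$, Eqs.~(\ref{eq:Pi}) and (\ref{eq:exp}) give
$\hat\Pi_{\phi S}=-\frac16\kappa N\sum_f\hx_f\hz_f[p^2+v^2(\hx_f^2-3K_f)]$.
Inserting this in Eq.~(\ref{eq:poles}) yields
\begin{equation}
\delta M_h^2\big|_{\text{1-loop}}=\kappa N\,\delta\sum_f\Big\{
\frac\epsilon3\,\hx_f\hz_f\big[M_Z^2c_{2\beta}^2+v^2(\hx_f^2-3K_f)\big]
+\epsilon^2F_Bz_f^2\Big\}+\cO(v^6).
\label{eq:h1}
\end{equation}
This is of order $v^4$ and is further suppressed by $s_{2\beta}$. A contribution
of order $v^2$ can first appear at two loops.

\subsubsection{Two-loop contribution}

We work in the gaugeless limit $g=g'=0$, with the effective potential method of
Ref.~\cite{EZ}. In this subsection we set $M=Q=1$, except for the overall factor
$v^2$. The tree-level mass of $h$ vanishes, and a term $\lambda w^4$ in the
potential at $\Xi=0$ contributes $2\lambda v^2$ to $M_h^2$. The wave-function
factor of $\phi$, the value of $v$ and the Yukawa couplings are needed only at
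one loop, where they are independent of $z$. Mixing with $S$ is of order $v^4$.
Two sources of $z$ dependence remain: the two-loop potential, and the shifts of
the running squark parameters that keep the physical spectrum fixed.

The only two-loop vacuum diagrams that contain $z$ are the scalar sunset diagrams
with one $\Xi$ line and two squark lines. All components of $\Xi$ have mass $M_A$.
According to Eqs.~(4.2) and (4.12) of Ref.~\cite{Martin}, these diagrams give
\begin{equation}
V^{(2)}=-\kappa^2N\Big[\tfrac12\sum_f\big(\langle\Gamma_S,\Gamma_S\rangle_{ff}
+\langle\Gamma_A,\Gamma_A\rangle_{ff}\big)+\langle\Gamma_+,\Gamma_+\rangle_{tb}\Big],
\end{equation}
with $B_0$ in Eq.~(\ref{eq:br}) replaced by the subtracted sunset integral
$I(a,m_i^2,m_j^2)$. The squark eigenstates are
$(\tilde f_L+\sigma\tilde f_R)/\sqrt2$ with $\sigma=\pm1$, and their squared
masses are $m_{f\sigma}^2=1+y_f^2w^2+\sigma x_fw$. In this basis
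\begin{align}
V^{(2)}=-\frac{\kappa^2N}4\sum_{\sigma,\sigma'}\Big\{&\sum_f
\big(z_f^2+4\sigma wl_fz_f\big)I(a,m_{f\sigma}^2,m_{f\sigma'}^2)\nonumber\\
&+\big[z_t^2+z_b^2-2\sigma\sigma'z_tz_b+2w(\sigma u_t+\sigma'u_b)\big]
I(a,m_{t\sigma}^2,m_{b\sigma'}^2)\Big\}.
\label{eq:V2}
\end{align}
Each squark line is expanded with
\begin{align}
\tfrac12\sum_\sigma G(m_\sigma^2)&=\Big[1+w^2\big(y^2\partial+\tfrac12x^2\partial^2\big)
+w^4\big(\tfrac12y^4\partial^2+\tfrac12y^2x^2\partial^3+\tfrac1{24}x^4\partial^4\big)
+\dots\Big]G(1),\nonumber\\
\tfrac12\sum_\sigma\sigma\,G(m_\sigma^2)&=\Big[wx\partial
+w^3\big(xy^2\partial^2+\tfrac16x^3\partial^3\big)+\dots\Big]G(1).
\label{eq:ops}
\end{align}
This produces the derivatives
$I_{mn}=\partial_X^m\partial_Y^nI(a,X,Y)|_{X=Y=1}$.

We now fix the physical spectrum. The three squark pole masses at $v=0$ are set
equal to $M$, and $x_f$ is defined by the splitting of the pole masses,
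$M^2\pm x_fw+\cO(w^2)$. The remaining $\cO(w^2)$ terms affect $M_h^2$ only at
order $v^4$. Let $B(p^2)=B_0(p^2;a,1)$. We write $B$, $B'$ and $B_m$ for its
value, its $p^2$ derivative and its derivative with respect to the last argument,
all at $p^2=1$. The $\Xi$ loops with the vertices (\ref{eq:vert}) and
(\ref{eq:Gp}) give the squark self-energies
\begin{equation}
\Pi_{LL}^f+\Pi_{RR}^f=-\kappa\zeta_fB(p^2),\qquad
\Pi_{LR}^f(1)=-\kappa w\big(\eta_fB-x_{f'}z_tz_bB_m\big),
\end{equation}
where $f'$ is the doublet partner of $f$ and
\begin{equation}
\zeta_f=3z_f^2+z_{f'}^2,\qquad\eta_f=2l_fz_f+u_f .
\end{equation}
The terms $x_fz_f^2B_m$ cancel between the $S$ and $A$ loops.

The physical mixing parameter is
$(x_f+\Pi_{LR}^f/w)\,[1+\frac12(\Pi_{LL}^{f\prime}+\Pi_{RR}^{f\prime})]$, with
$x_f$ the running one. The running parameters must therefore be shifted by
\begin{equation}
\Delta(m_L^2+m_R^2)_f=\kappa\zeta_fB,\qquad
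\Delta x_f=\kappa\big(\eta_fB-x_{f'}z_tz_bB_m+\tfrac12x_f\zeta_fB'\big).
\label{eq:ct}
\end{equation}
The one-loop squark contribution to $\lambda$ is
$\kappa N\sum_f[y_f^4\ln(M^2/Q^2)+y_f^2x_f^2/M^2-x_f^4/(12M^4)]$. Under
Eq.~(\ref{eq:ct}) it changes by
\begin{equation}
\kappa N\sum_f\Big[\tfrac12\Delta(m_L^2+m_R^2)_f
\big(y_f^4-y_f^2x_f^2+\tfrac16x_f^4\big)
+\Delta x_f\big(2y_f^2x_f-\tfrac13x_f^3\big)\Big].
\label{eq:ctV}
\end{equation}

Adding Eq.~(\ref{eq:ctV}) to the $w^4$ term of Eq.~(\ref{eq:V2}), we find the
leading NH contribution to the light Higgs mass, $\delta M_h^2=2v^2\,\delta\lambda$,
with
\begin{align}
\frac{\lambda}{\kappa^2N}=&\sum_f\big[\zeta_fU_f+\eta_fW_f-z_f^2E_{ff}
-4l_fz_fO_{ff}-2u_fO_{ff'}\big]\nonumber\\
&-(z_t^2+z_b^2)E_{tb}+z_tz_bR .
\label{eq:lam}
\end{align}
The coefficients, for $i,j\in\{t,b\}$, are
\begin{align}
U_f&=-\tfrac12(I_{20}-B)y_f^4+\big[B'-\tfrac12(I_{30}+B)\big]y_f^2x_f^2
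-\tfrac1{24}(I_{40}-2B+4B')x_f^4,\nonumber\\
W_f&=-2(I_{20}-B)x_fy_f^2-\tfrac13(I_{30}+B)x_f^3,\nonumber\\
E_{ij}&=y_i^2y_j^2I_{11}+\tfrac12(y_i^2x_j^2+x_i^2y_j^2)I_{21}
+\tfrac14x_i^2x_j^2I_{22},\nonumber\\
O_{ij}&=x_i\big(y_j^2I_{11}+\tfrac12x_j^2I_{21}\big),\nonumber\\
R&=x_tx_b\big[2(y_t^2+y_b^2)(I_{21}-B_m)+\tfrac13(x_t^2+x_b^2)(I_{31}+B_m)\big].
\end{align}
Equation~(\ref{eq:lam}) depends only on ratios of masses. The effect therefore
persists when $M$, $M_A$, $x_f$ and $z_f$ are scaled up together.

\subsubsection{Loop functions}

Let $\ell=\ln a$ and $\tau=(\pi-\theta)/\sqrt{a\ab}$. Elementary integration gives
\begin{equation}
B=2-\tfrac12a(\ell+\ab\tau),\qquad
B'=-1+\tfrac12(a-1)\ell+\tfrac12a(3-a)\tau,\qquad
B_m=\tfrac12(\ell-a\tau).
\end{equation}
For the sunset integral we use the standard representation~\cite{FJJ,Martin}
\begin{align}
I(a,X,Y)&=\tfrac12\big[(a-X-Y)\ln X\ln Y+(X-a-Y)\ell\ln Y+(Y-a-X)\ell\ln X\big]
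\nonumber\\
&\quad+2(a\ell+X\ln X+Y\ln Y)-\tfrac52(a+X+Y)-\Omega\,\Psi,
\end{align}
where $\Omega=a^2+X^2+Y^2-2aX-2aY-2XY$. The function $\Psi$ is symmetric in $X$
and $Y$ and obeys~\cite{FJJ,DS}
\begin{equation}
\Omega\,\partial_X\Psi=(Y+a-X)\Psi
+\tfrac12\Big[\frac{Y-a}X\ln\frac aY+\ln\frac{X^2}{aY}\Big].
\label{eq:de}
\end{equation}
At $X=Y=1$ it equals $\psi=2\,\mathrm{Cl}_2(\theta)/\sqrt{a\ab}$, where
$\mathrm{Cl}_2$ is the Clausen function. It follows that
\begin{equation}
\partial_XI=(Y+a-X)\Psi+\tfrac12(\ell\ln Y-\ln X\ln Y-\ell\ln X)+\ln X-\tfrac12 .
\label{eq:IX}
\end{equation}
Differentiating Eq.~(\ref{eq:de}) at $X=Y=1$, where $\Omega=-a\ab$, gives
$\chi\equiv\Psi_{10}=(\frac12\ell-\psi)/\ab$ and
\begin{align}
-a\ab\,\Psi_{20}&=3a\chi-\psi+1+\tfrac12(a-1)\ell,\nonumber\\
-a\ab\,\Psi_{11}&=3a\chi+\psi+\tfrac12(\ell+a-2),\nonumber\\
-a\ab\,\Psi_{30}&=5a\Psi_{20}-4\chi-1-(a-1)\ell,\nonumber\\
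-a\ab\,\Psi_{21}&=2a\Psi_{20}+3a\Psi_{11}+2\chi-\tfrac12(\ell+a-1).
\end{align}
Substituting these in the derivatives of Eq.~(\ref{eq:IX}), we obtain
\begin{align}
I_{20}&=4\chi+1-\ell,&
I_{30}&=-\big[12\chi+5-a+(a-3)\ell\big]/\ab,\nonumber\\
I_{11}&=2(a-2)\chi+\ell,&
I_{21}&=-\big[4(a-1)\chi+1+\ell\big]/\ab,
\end{align}
and
\begin{align}
a\ab^2I_{40}&=48(a+1)\chi+2a^3-17a^2+38a+12-2(a^3-7a^2+8a+6)\ell,\nonumber\\
a\ab^2I_{31}&=12(a^2+2a-4)\chi-a^2+12a-12+(a^2-2a+12)\ell,\nonumber\\
a\ab^2I_{22}&=24(a^2-2a+2)\chi+a^2-2a+12+4(2a-3)\ell .
\end{align}

Equation~(\ref{eq:lam}) passes two checks. First, if $Q$ is restored, then $B$,
$I_{20}$, $I_{30}$ and $I_{40}$ acquire $\ln Q^2$ with coefficients $1$, $1$,
$-1$ and $2$, while the other functions are unchanged. The scale thus cancels in
$U_f$ and $W_f$, as it must for on-shell squarks. Second, for $h_b=x_b=z_b=0$,
$a=1$, $x_t=y_tX_t$ and $z_t=h_tc\,Y_t$ we find
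\begin{align}
\frac{2\lambda}{\kappa^2Nh_t^2c^2y_t^4}={}&(3-8\chi-\sqrt3\pi)(4X_tY_t+Y_t^2)
+\Big(8\chi+\frac{2\pi}{\sqrt3}\Big)X_t^3Y_t\nonumber\\
&+\Big(12\chi-\frac{22}3+\frac{7\pi}{\sqrt3}\Big)X_t^2Y_t^2
+\Big(\frac5{12}-4\chi-\frac{7\pi}{6\sqrt3}\Big)X_t^4Y_t^2,
\end{align}
with $\chi=-0.390651$. This agrees with all $Y_t$-dependent terms of the on-shell
MSSM result in Eq.~(20) of Ref.~\cite{EZ}, whose constant $K$ equals $\chi/2$.

\subsection{Constraints}
\label{sec:ccb}

The couplings $z_f$ are limited by charge- and color-breaking (CCB) minima. We
apply the classic method of Ref.~\cite{FJR} along the heavy doublet. We set
$\Phi=0$ and $|\Xi^0|=|\tilde f_L|=|\tilde f_R|=\rho$, align the colors so that
the $SU(3)$ $D$-terms vanish, and choose the phases so that the cubic term is
negative. The tree-level potential becomes
\begin{equation}
V=m^2\rho^2-2|z_f|\rho^3+\Lambda_f\rho^4,\qquad m^2=m_{22}^2+m_L^2+m_R^2 .
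\end{equation}
The electroweak $D$-terms are $D_3=-gD_Y/g'=gs^2\rho^2$ for stops and
$D_3=-gD_Y/g'=-gc^2\rho^2$ for sbottoms. Together with Eq.~(\ref{eq:V4}) they give
\begin{equation}
\Lambda_t=h_t^2(1+2c^2)+\tfrac12(g^2+g'^2)s^4,\qquad
\Lambda_b=h_b^2(1+2s^2)+\tfrac12(g^2+g'^2)c^4 .
\end{equation}

If the electroweak vacuum is the global minimum, then
$V\ge V_{\rm EW}=-\frac18M_Z^2v^2c_{2\beta}^2$ for every $\rho$. The choice
$\rho^2=m^2/\Lambda_f$ yields
$|z_f|\le\sqrt{\Lambda_fm^2}\,[1+\Lambda_f|V_{\rm EW}|/(2m^4)]$. Dropping
corrections of relative order $M_Z^2/M^2$, we obtain
\begin{equation}
|\hz_f|\le\bar z_f\equiv\sqrt{(a+2)\Lambda_f}.
\label{eq:ccb}
\end{equation}
For sbottoms at large $\tan\beta$ this is the traditional bound on
$A_b$~\cite{FJR}. The criterion applied in Ref.~\cite{RH2}, taken from
Ref.~\cite{BD}, tests a different direction, in which both doublets have equal
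magnitude.

Equation~(\ref{eq:ccb}) is a necessary condition. Extremizing a mass shift over
the rectangle that it defines therefore bounds that shift for every stable choice
of $T_t'$, $T_b'$ and $\mu'$.

\section{Numerical Results}
\label{sec:num}

\subsection{Input parameters}

All numbers below are direct evaluations of the closed formulas above; no spectrum
generator is involved. We use the squark sector of the $M_h^{125}$
scenario~\cite{Bench}, with $M=1500\gev$, $X_t=x_t/y_t=2800\gev$, and with
$\mu=1000\gev$ and $A_b=A_t$ at the MSSM reference point. The four values of
$(M_A,\tan\beta)$ are those of Sect.~4.1 of Ref.~\cite{RH2}. As representative
couplings at the scale $M$ we choose $y_t=0.85$ and $y_b=0.012$, so that
$\hx_t=1.587$. We also use $M_W=80.4\gev$, $M_Z=91.2\gev$ and $M_h=125\gev$. The
derived inputs are listed in Tab.~\ref{tab:in} and the loop functions in
Tab.~\ref{tab:fun}. The stau coupling $z_\tau$ is held fixed.

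\begin{table}[ht]\centering
\begin{tabular}{lcccccccc}
\hline\hline
&$M_A$ [GeV]&$\tan\beta$&$h_b$&$\hx_b$&$\hz_t^0$&$\hz_b^0$&$\bar z_t$&$\bar z_b$\\
\hline
P1&1500&7&0.085&$-0.032$&0.805&$-0.173$&1.758&0.254\\
P2&2000&15&0.180&$-0.097$&0.675&$-0.352$&1.948&0.606\\
P3&2500&30&0.360&$-0.217$&0.620&$-0.688$&2.185&1.363\\
P4&2500&45&0.540&$-0.337$&0.602&$-1.024$&2.184&2.045\\
\hline\hline
\end{tabular}
\caption{Benchmark points, MSSM reference couplings and the stability limits of
Eq.~(\ref{eq:ccb}).}
\label{tab:in}
\end{table}

\begin{table}[ht]\centering\small
\begin{tabular}{ccccccccc}
\hline\hline
$a$&$F_0$&$F_1$&$F_2$&$F_3$&$F_B$&$B$&$B'$&$B_m$\\
\hline
1&0.2092&1.2092&0.2636&0.4728&0.1862&0.1862&0.2092&$-0.6046$\\
16/9&0.2636&1.4685&0.4236&0.6872&0.3683&$-0.1832$&0.1432&$-0.4646$\\
25/9&0.4099&2.1386&1.0790&1.4889&0.6931&$-0.4981$&0.1043&$-0.3721$\\
\hline\hline
$a$&$\chi$&$I_{20}$&$I_{30}$&$I_{40}$&$I_{11}$&$I_{21}$&$I_{31}$&$I_{22}$\\
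\hline
1&$-0.3907$&$-0.5626$&0.2293&$-0.2781$&0.7813&$-0.3333$&0.4098&0.1805\\
16/9&$-0.3013$&$-0.7806$&0.4935&$-0.8415$&0.7093&$-0.2871$&0.3451&0.1455\\
25/9&$-0.2415$&$-0.9875$&0.7383&$-1.3575$&0.6460&$-0.2492$&0.2939&0.1190\\
\hline\hline
\end{tabular}
\caption{Loop functions for P1 ($a=1$), P2 ($a=16/9$) and P3, P4 ($a=25/9$).}
\label{tab:fun}
\end{table}

\subsection{NH contributions to the Higgs-boson masses}

\subsubsection{Origin of the large shifts}

Suppose that the running parameter $m_{22}^2$ is held fixed instead of the pole
mass. By Eq.~(\ref{eq:PAA}), all three heavy bosons then move by
\begin{equation}
\delta M_A\simeq\delta M_H\simeq\delta M_{H^\pm}\simeq
-\frac{\kappa N}{2M_A}\Big(F_B+\ln\frac{Q^2}{M^2}\Big)\,\delta(z_t^2+z_b^2).
\label{eq:common}
\end{equation}
At P4 one has $z_b\simeq-T_{33}^D$, so this expression can be evaluated from
Tab.~2 of Ref.~\cite{RH2} without any choice of Yukawa couplings. There
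$T_{33}^D$ runs from $48\gev$ up to $4547\gev$ in the $M_h^{125}$ scenario, and
from $-579\gev$ down to $-5080\gev$ in the $M_h^{125}(\tilde\chi)$ scenario. For
$Q=M$, Eq.~(\ref{eq:common}) gives $-54\gev$ and $-67\gev$. The largest shifts of
$M_{H^\pm}$ reported in Ref.~\cite{RH2} have magnitudes of $54\gev$ and $66\gev$.

Reference~\cite{RH2} does not specify the scheme or scale of its input $M_A$, but
this agreement strongly indicates that these shifts are the common term
(\ref{eq:common}). That term is not an observable. For example, it changes sign
at $Q=Me^{-F_B/2}\simeq1060\gev$. It would matter only in a model that predicts
$m_{22}^2$.

At fixed pole mass, the full range of $T_{33}^D$ in the $M_h^{125}$ scenario lowers
$M_H$ by at most $0.3\gev$ and $M_{H^\pm}$ by about $2\gev$. We do not reproduce
the values of $38\gev$ and $58\gev$ given for $M_H$ in Ref.~\cite{RH2}. Their
difference from the charged values is too large to be a one-loop effect, by
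Eqs.~(\ref{eq:DH}) and (\ref{eq:Dpm}), and we have not traced its origin.

The end points of that scan also violate Eq.~(\ref{eq:ccb}) unless
$h_b\gtrsim0.8$. For our inputs, Eqs.~(\ref{eq:dz}) and (\ref{eq:ccb}) confine
$T_b'/h_b-\mu'$ at P4 to an interval of width $250\gev$. Values of $\mu'$ in the
TeV range at fixed $x_b$, for which Ref.~\cite{RH2} quotes
$\delta M_h=-1.4\gev$, lie far outside this interval.

\subsubsection{Observable contributions}

At P4, where the effects are largest, Eqs.~(\ref{eq:DH}), (\ref{eq:Dpm}) and
(\ref{eq:lam}) become
\begin{align}
\delta M_H&=\delta\big[-0.625\,\hz_t^2-0.028\,\hz_b^2+0.019\,\hz_t
+0.001\,\hz_b\big]\gev,\nonumber\\
\delta M_{H^\pm}&=\delta\big[-0.179\,\hz_t^2-0.167\,\hz_b^2-0.133\,\hz_t\hz_b
-0.033\,\hz_t-0.178\,\hz_b\big]\gev,\nonumber\\
\delta M_h&=\delta\big[10.6\,\hz_t^2+5.0\,\hz_b^2-3.4\,\hz_t\hz_b+4.5\,\hz_t
-22.8\,\hz_b\big]\mev .
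\label{eq:P4}
\end{align}
The first two polynomials are concave and the third is convex. The same holds at
the other points. One extremum over the rectangle (\ref{eq:ccb}) thus lies at a
corner, and the other follows from a linear equation. The resulting ranges are
given in Tab.~\ref{tab:res}.

\begin{table}[ht]\centering
\begin{tabular}{lccc}
\hline\hline
&$\delta M_h$ [MeV]&$\delta M_H$ [GeV]&$\delta M_{H^\pm}$ [GeV]\\
\hline
P1&$[-31,\,+67]$&$[-0.92,\,+0.09]$&$[-0.25,\,+0.04]$\\
P2&$[-18,\,+60]$&$[-1.2,\,+0.11]$&$[-0.39,\,+0.03]$\\
P3&$[-31,\,+74]$&$[-2.8,\,+0.23]$&$[-1.5,\,+0.06]$\\
P4&$[-63,\,+106]$&$[-2.9,\,+0.25]$&$[-2.6,\,+0.05]$\\
\hline
P4, $T_{33}^{\prime D}$ only&$[-61,\,+41]$&$[-0.09,\,+0.03]$&$[-1.3,\,+0.01]$\\
\hline\hline
\end{tabular}
\caption{Ranges of the leading NH squark contributions at fixed physical spectrum,
over all couplings that satisfy Eq.~(\ref{eq:ccb}). The entries for $M_h$ are of
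two-loop order and the others of one-loop order.}
\label{tab:res}
\end{table}

The heavy masses move by at most about $0.1\%$, an order of magnitude below the
anticipated precision. This conclusion leaves room for a metastable vacuum. If
both limits in Eq.~(\ref{eq:ccb}) are doubled, the shifts in Eq.~(\ref{eq:P4})
still stay below $13\gev$, or $0.5\%$. The upper limit $\delta M_H\le0.25\gev$ at
P4 needs no stability assumption at all, since it follows from
Eq.~(\ref{eq:onesided}).

For $M_h$, the one-loop term (\ref{eq:h1}) stays below $10\mev$ at P1 and below
$3\mev$ at P2--P4. The two-loop term dominates at all four points. It reaches
three to five times the projected uncertainty of $20\mev$.

The ranges in Tab.~\ref{tab:res} are those of the leading terms, and are subject
to three corrections. The expansion in $v$ is least accurate at P3 and P4, which
are closest to the stop threshold. There the unexpanded Eq.~(\ref{eq:Pi})
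replaces $F_2=1.08$ by about $1.20$ in the dominant term of $\Delta_H$. Higher
loops are controlled by $\kappa N\hz_f^2\lesssim0.1$. Finally, two-loop terms with
electroweak gauge couplings are not included in $\delta M_h$.

\section{Conclusions}
\label{sec:concl}

We have determined the leading effects of the NH soft terms on the Higgs boson
masses when both the superpartner spectrum and the pole mass $M_A$ are held fixed.
Under this condition $T_{33}^{\prime U}$, $T_{33}^{\prime D}$ and $\mu'$ act only
through the couplings $z_f$ of the heavy doublet to the sfermions. We derived the
one-loop shifts for arbitrary masses, closed forms for a common squark mass with
$M_A<2M$, and a stability bound on $z_f$.

For the heavy bosons, the shifts of about $60\gev$ in Ref.~\cite{RH2} match a
scale-dependent term common to $H$, $A$ and $H^\pm$, which a measurement of $M_A$
absorbs. The observable shifts are of order $v^2/M_A$. They do not exceed about
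$3\gev$ at the benchmark points if the vacuum is stable.

For the light boson, the one-loop shift is of order $v^4$ and amounts to a few
MeV. The leading effect is the two-loop term (\ref{eq:lam}), whose allowed range
lies between about $-60\mev$ and $+110\mev$. It does not decouple, and it can
exceed the future experimental uncertainty of $M_h$. Using it to test the NHSSM
would require a comparable accuracy in the MSSM prediction itself. Since
Eq.~(\ref{eq:lam}) gives a difference at fixed physical squark parameters, it can
be added directly to such a prediction.

\end{document}
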